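\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\qed}{\hfill$\square$}
\newcommand{\pf}{\noindent{\sf Proof.}\ }
\newcommand{\PM}{\mathsf{PM}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title{\Large\bf Right-Angled Artin Groups in the Monodromy\\ of a Hypergeometric Period Matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $z_1<\dots<z_p$ be real, let $\mathrm{Re}\,\alpha_j>0$, and put $U=\prod_j(t-z_j)^{\alpha_j}$ and $z_{p+1}=+\infty$. The matrix
\begin{equation}\label{pm}
\PM(z)=\Bigl[\,\int_{z_i}^{z_{i+1}}e^{-t}\,U\,\frac{\alpha_j\,dt}{t-z_j}\Bigr]_{i,j=1}^p
\end{equation}
is invertible, by the determinant formula of Markov, Tarasov and Varchenko [MTV]. Analytic continuation in $z$ therefore defines a representation of the pure braid group $P_p$. When the numbers $q_j=e^{2\pi i\alpha_j}$ are algebraically independent, this is the Gassner representation. When they are equal, it is the Burau representation. It is an old problem [Bir] whether the Gassner representation is faithful, that is, whether every nontrivial braid changes the period matrix.

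We do not settle that problem. We solve it for a class of subgroups of $P_p$ on which the Burau representation is not always faithful.

\medskip
{\bf Example.} Place the points $z_j$ on a circle and draw any set of chords between them with distinct endpoints. Let $T_v$ be the monodromy of the full twist about the chord $v$. If the $q_j$ are algebraically independent, then every relation among the matrices $T_v$ follows from the relations $T_vT_w=T_wT_v$ for disjoint chords.

\medskip
{\bf Example.} Let six such chords, numbered $0,\dots,5$, bound a hexagon, and let $g=T_2T_1T_4T_5$. If the chords $4,5$ carry the same weights as the chords $1,2$, then $gT_0g^{-1}$ commutes with $T_3$, although the corresponding braids do not commute.

\medskip
The main theorem allows the chords to be replaced by arcs that wind arbitrarily around further marked points, and it gives a presentation of the resulting monodromy group. One consequence is that every right-angled Artin group embeds in a pure braid group in such a way that the Gassner representation is faithful on it.

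The Burau representation is unfaithful for $p\ge5$, by the work of Moody, Long--Paton and Bigelow [M, LP, B1]. A recent preprint [BBB] asserts that it is faithful for $p=4$. Double integrals give a faithful representation for all $p$ [B2, Kr]. Cosgrove [C] studied the subgroups of the Gassner image generated by two standard generators. Right-angled Artin groups generated by powers of twists occur in [CP, CW, Ko]; those papers treat the twists themselves, whereas we treat their images under monodromy.

Three ideas used below come from earlier work. The test of faithfulness by the intersection pairing of two arcs is due to Moody [M]. Faithful representations of right-angled Artin groups by matrices with indeterminate entries go back to Humphries [H]. The use of the value $-1$ to prevent cancellation is in [BB].

Sections~\ref{arcs} and \ref{raag} introduce twists, intersection numbers and right-angled Artin groups. Theorem~\ref{main} and its corollaries are stated in Section~\ref{mainsec} and proved in Section~\ref{proofs}. Sections~\ref{equal} and \ref{pfequal} deal with coinciding weights.

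\section{Arcs and twists}\label{arcs}

\subsection{The monodromy representation}

From now on $z_1,\dots,z_p$ are distinct points of $\mathbb C$, called the {\it marked points}. A {\it loaded path} is an oriented path, together with a branch of $U$ along it, that starts at a marked point, ends at a marked point or at $+\infty$, and otherwise avoids the marked points. For a loaded path $\gamma$ put
$$
I(\gamma)=\Bigl(\int_\gamma e^{-t}\,U\,\frac{\alpha_j\,dt}{t-z_j}\Bigr)_{j=1}^p ,
$$
regarded as the germ of a vector function of $z$. By Cauchy's theorem these germs lie in the span $H$ of the rows of a branch of $\PM$. The rows form a basis of $H$ by [MTV]. Analytic continuation gives the representation
$$
\rho:P_p\longrightarrow GL(H).
$$
It is computed by dragging loaded paths along with the marked points. We multiply braids from right to left. The weights are called {\it generic} if $q_1,\dots,q_p$ are algebraically independent over $\mathbb Q$.

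\subsection{Exposed systems}

A finite family $\{\gamma_v\}_{v\in J}$ of smooth oriented embedded arcs is an {\it exposed system} if there is a closed topological disc $D\subset\mathbb C$ with the following properties.

$(i)$ The endpoints of the arcs are $2|J|$ distinct marked points on $\partial D$.

$(ii)$ The interiors of the arcs lie inside $D$, avoid the marked points, and meet transversally.

\noindent There may be any number of marked points inside and outside $D$.

Let $\tau_v\in P_p$ be the counterclockwise full twist about $\gamma_v$, and let $T_v=\rho(\tau_v)$. If $\gamma_v$ runs from $z_a$ to $z_c$, put
$$
\lambda_v=q_aq_c,\qquad s_v=(1-q_a)(1-q_c).
$$
Fix a germ of $U$ inside $D$. Load each $\gamma_v$ with a branch $U_v$ obtained from this germ by continuation inside $D$, and put $e_v=I(\gamma_v)$.

At a crossing $x\in\gamma_v\cap\gamma_w$, let $\varepsilon_x=\pm1$ be the orientation of the pair of tangent vectors of $\gamma_v$ and $\gamma_w$. The {\it intersection numbers} are
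$$
\omega_{vw}=\sum_{x\in\gamma_v\cap\gamma_w}\varepsilon_x\,\frac{U_w(x)}{U_v(x)}\quad(v\ne w),\qquad \omega_{vv}=0 .
$$
They are integral Laurent polynomials in those $q_j$ for which $z_j$ is inside $D$, and $\omega_{wv}(q)=-\omega_{vw}(q^{-1})$.

\begin{lemma}\label{twist}
There are linear functions $f_v$ on $H$ such that $T_vx=x+f_v(x)e_v$ for all $x\in H$, and
\begin{equation}\label{pl}
T_ve_v=\lambda_ve_v,\qquad T_ve_w=e_w+s_v\omega_{vw}e_v\quad(w\ne v).
\end{equation}
For generic weights the vectors $e_v$ are linearly independent.
\end{lemma}

A bounded component of $\mathbb C-(\gamma_v\cup\gamma_w)$ has an even number $2m$ of sides, which lie alternately on the two arcs. We call the component {\it odd} if $m$ is odd.

\begin{lemma}\label{odd}
Suppose that $v\ne w$, that $\gamma_v$ meets $\gamma_w$, and that every odd component contains a marked point. Then the Laurent polynomial $\omega_{vw}$ is not zero.
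\end{lemma}

\section{Right-angled Artin groups}\label{raag}

Let $G$ be a graph on the vertex set $J$, without loops. Write $v\sim w$ if $v$ and $w$ are adjacent. The group $A(G)$ has generators $x_v$, $v\in J$, and relations $x_vx_w=x_wx_v$ for all {\it nonadjacent} $v,w$.

A word $x_{v_l}^{k_l}\cdots x_{v_1}^{k_1}$ with all $k_i\ne0$ has {\it length} $l$. Its $i$-th {\it syllable} is $x_{v_i}^{k_i}$, with {\it letter} $v_i$. The word is {\it reduced} if, whenever $i<j$ and $v_i=v_j$, there is an index $h$ with $i<h<j$ and $v_h\sim v_i$. Every element is represented by a reduced word, since a word of minimal length is reduced.

An exposed system determines two graphs on $J$. In the graph $G_{\rm geo}$, distinct vertices $v,w$ are adjacent if the arcs meet. In its subgraph $G_{\rm alg}$, they are adjacent if the Laurent polynomial $\omega_{vw}$ is not zero.

\section{The main theorem}\label{mainsec}

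\begin{theorem}\label{main}
Let $\{\gamma_v\}_{v\in J}$ be an exposed system and let the weights be generic. Then $x_v\mapsto T_v$ defines an isomorphism of $A(G_{\rm alg})$ onto the subgroup of $GL(H)$ generated by the $T_v$.
\end{theorem}

\begin{corollary}\label{faith}
Let the weights be generic, and let $\Gamma\subset P_p$ be generated by the twists about the arcs of an exposed system.

$(i)$ The kernel of $\rho|_\Gamma$ is the normal closure in $\Gamma$ of the commutators $[\tau_v,\tau_w]$ with $\omega_{vw}=0$.

$(ii)$ Suppose that for every pair of arcs each odd component contains a marked point. Then $\rho$ is faithful on $\Gamma$, and $\Gamma\cong A(G_{\rm geo})$.
\end{corollary}

The hypothesis of $(ii)$ holds for straight chords, since two chords cut out no bounded component. It can be achieved for any exposed system by adding finitely many marked points.

\begin{corollary}\label{univ}
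Every finitely generated right-angled Artin group is isomorphic to a subgroup of some $P_p$ on which the Gassner representation is faithful.
\end{corollary}

\section{Proofs}\label{proofs}

\subsection{Proof of Lemma~\ref{twist}}

Let $\gamma_v$ run from $z_a$ to $z_c$. The twist is supported in a thin disc $N$ around $\gamma_v$ that contains no other marked point. It changes a loaded path by a loaded chain in $N$ whose boundary lies in $\{z_a,z_c\}$. Retracting $N$ onto $\gamma_v$, we see that $(T_v-1)H\subset\mathbb Ce_v$. This gives $f_v$.

On $\gamma_v$ itself the arguments of $t-z_a$ and $t-z_c$ both increase by $2\pi$ during the twist. Hence $T_ve_v=\lambda_ve_v$.

Now picture $\gamma_v$ as a segment pointing to the right. Let $\gamma_w$ cross it upwards at $x$, and put $r=U_w(x)/U_v(x)$. After the twist this piece of $\gamma_w$ runs once counterclockwise around $\gamma_v$, crosses it, and runs once clockwise around it. It leaves $N$ with its original branch. Retract the two loops onto $\gamma_v$. The part of $\gamma_v$ from $x$ to $z_c$ is covered with coefficient
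$$
r\,(1-q_c+q_aq_c-q_a)=rs_v,
$$
and the part from $z_a$ to $x$ with coefficient
$$
r\,(-q_c+q_aq_c-q_a+1)=rs_v .
$$
A downward crossing gives the opposite sign. Summing over the crossings, we obtain (\ref{pl}).

Let the weights be generic. Let $K$ be the field generated over $\mathbb Q$ by all the $\lambda_v$ and by the $q_j$ with $z_j$ inside $D$. It contains all the $\omega_{vw}$. We have $s_v=1+\lambda_v-(q_a+q_c)$, and the endpoints are distinct points of $\partial D$. Therefore
\begin{equation}\label{indep}
\hbox{\it the numbers $s_v$, $v\in J$, are algebraically independent over $K$.}
\end{equation}

Each $e_v$ is nonzero. Indeed, let $z_c$ tend to $z_a$ along $\gamma_v$. The $a$-th component of $e_v$ is then asymptotic to a nonzero multiple of $B(\alpha_a,\alpha_c+1)(z_c-z_a)^{\alpha_a+\alpha_c}$. So (\ref{pl}) gives $f_v(e_v)=\lambda_v-1$, and $f_v(e_w)=s_v\omega_{vw}$ for $w\ne v$. The determinant of the matrix $(f_v(e_w))$ is a polynomial in the $s_v$ over $K$, with constant term $\prod_v(\lambda_v-1)\ne0$. By (\ref{indep}) it does not vanish, and the $e_v$ are linearly independent. \qed

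\subsection{Proof of Lemma~\ref{odd}}

Regard $X=\gamma_v\cup\gamma_w$ as a connected plane graph. Give an edge of $\gamma_w$ that joins two crossings $x,y$ the label $\varepsilon_x\varepsilon_y$, and give every other edge the label $1$. Multiplying labels defines a character $\chi:H_1(X)\to\{\pm1\}$.

Traverse counterclockwise the boundary of a bounded component with $2m$ sides. The value of $\chi$ on it is the product of the signs $\varepsilon_x$ at its corners. For each side let $d=\pm1$, according as it is traversed along or against its arc. At a corner between sides with signs $d,d'$ we have $\varepsilon_x=dd'$ when passing from $\gamma_v$ to $\gamma_w$, and $\varepsilon_x=-dd'$ when passing back. So the value of $\chi$ is $(-1)^m$.

Choose one marked point in each odd component. Specialize $q_j$ to $-1$ at the chosen points and to $1$ at the others. The boundaries of the bounded components generate $H_1(X)$, so the monodromy of $U$ along cycles of $X$ specializes to $\chi$. Apply this to the cycle that runs from a crossing $x$ to a crossing $y$ along $\gamma_w$ and returns along $\gamma_v$. After the specialization we get
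$$
\frac{U_w(y)}{U_v(y)}=\varepsilon_x\varepsilon_y\,\frac{U_w(x)}{U_v(x)} .
$$
Thus all terms of $\omega_{vw}$ become equal, and $\omega_{vw}$ specializes to $\pm|\gamma_v\cap\gamma_w|\ne0$. \qed

\subsection{Matrix coefficients of reduced words}

In this subsection the weights are generic and adjacency refers to $G_{\rm alg}$. By (\ref{indep}) we may treat the $s_v$ as indeterminates over $K$. The operators $T_v^{\pm1}$ act on the free $K[s]$-module $E$ with basis $\{e_v\}$.

Let $e_v^*$ be the coordinate functions on $E$, and define $\varphi_v$ by $\varphi_v(e_w)=\omega_{vw}$. On $E$ we have, for every integer $k$,
\begin{equation}\label{power}
f_v=s_v\varphi_v+(\lambda_v-1)e_v^*,\qquad
T_v^kx=x+[k]_v\,f_v(x)\,e_v,\qquad [k]_v=\frac{\lambda_v^k-1}{\lambda_v-1}.
\end{equation}
Here $[k]_v\ne0$ for $k\ne0$. If $v\ne w$ are not adjacent, then $f_v(e_w)=f_w(e_v)=0$, so $T_v$ and $T_w$ commute on all of $H$. Hence $x_v\mapsto T_v$ defines a homomorphism on $A(G_{\rm alg})$. We denote a word and its operator by the same symbol.

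Suppose that a word $g$ has exactly $m\ge1$ syllables with letter $v$. Write
\begin{equation}\label{split}
g=g_mT_v^{n_m}g_{m-1}\cdots g_1T_v^{n_1}g_0,
\end{equation}
where $v$ does not occur in the words $g_i$. Their matrices do not involve $s_v$. By (\ref{power}), $g$ has degree at most $m$ in $s_v$, and the coefficient of $s_v^m$ is the operator
\begin{equation}\label{top}
x\ \longmapsto\ \prod_{i=1}^m[n_i]_v\ \prod_{i=1}^{m-1}\varphi_v(g_ie_v)\cdot\varphi_v(g_0x)\cdot g_me_v .
\end{equation}

Let $g$ be a word with letters $v_1,\dots,v_l$, numbered from the right. Let $a,b\in J$ be letters, possibly equal, that do not occur in $g$. Put $v_0=a$ and $v_{l+1}=b$. Write $i\prec j$ if there are indices $i=i_0<i_1<\dots<i_r=j$, with $r\ge1$, such that $v_{i_0}\sim v_{i_1}\sim\dots\sim v_{i_r}$. This relation is transitive. We say that $g$ {\it connects $a$ to $b$} if $0\prec l+1$.

\begin{lemma}\label{key}
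If a reduced word $g$ connects $a$ to $b$, then $\varphi_b(ge_a)\ne0$.
\end{lemma}

\pf We use induction on the length $l$. If $l=0$, then $a\sim b$ and $\varphi_b(e_a)=\omega_{ba}\ne0$.

Let $l>0$. Expand every syllable by (\ref{power}). Then $\varphi_b(ge_a)$ is $\omega_{ba}$ plus a sum, over the nonempty sequences $1\le i_1<\dots<i_r\le l$, of multiples of
$$
\varphi_b(e_{v_{i_r}})\,f_{v_{i_r}}(e_{v_{i_{r-1}}})\cdots f_{v_{i_2}}(e_{v_{i_1}})\,f_{v_{i_1}}(e_a).
$$
Such a product vanishes unless each two consecutive terms of $a,v_{i_1},\dots,v_{i_r},b$ are adjacent or equal. Equality can occur only between two letters of $g$. Since $g$ is reduced, their positions are then related by $\prec$. Hence only the positions $i$ with $0\prec i\prec l+1$ contribute to the sum. Call these positions {\it active}.

Delete the syllables at the other positions. This does not change $\varphi_b(ge_a)$. The new word connects $a$ to $b$, because all intermediate terms of a chain from $0$ to $l+1$ are active. It is also reduced. Indeed, let $i<j$ be active positions with the same letter, and choose $h$ between them with $v_h\sim v_i$. Then $i\prec h\prec j$, so $h$ is active. If a syllable was deleted, the induction hypothesis finishes the proof.

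We may therefore assume that all positions are active. Choose a letter $v$ of $g$ and write $g$ as in (\ref{split}). By (\ref{top}), the coefficient of $s_v^m$ in $\varphi_b(ge_a)$ is a nonzero multiple of
$$
\varphi_b(g_me_v)\ \prod_{i=1}^{m-1}\varphi_v(g_ie_v)\ \varphi_v(g_0e_a).
$$
The words $g_i$ are reduced, are shorter than $g$, and contain none of $a,b,v$. The first syllable with letter $v$ is active, so $g_0$ connects $a$ to $v$. The last one is active, so $g_m$ connects $v$ to $b$. For $0<i<m$ the word $g_i$ contains a letter adjacent to $v$, because $g$ is reduced, so it connects $v$ to $v$. By induction every factor is nonzero. \qed

\subsection{Proof of Theorem~\ref{main}}

Let $g$ be a nonempty reduced word and let $v$ be one of its letters. We must show that $g$ does not act as the identity on $E$.

Suppose first that $v$ is an isolated vertex of $G_{\rm alg}$. Then $g$ has exactly one syllable $x_v^k$ with letter $v$, and the other syllables fix $e_v$. Thus $ge_v=\lambda_v^ke_v\ne e_v$.

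Otherwise $\varphi_v\ne0$. Write $g$ as in (\ref{split}). The function $\varphi_v\circ g_0$ and the vector $g_me_v$ are nonzero, since $g_0$ and $g_m$ are invertible. For $0<i<m$ the reduced word $g_i$ connects $v$ to $v$, so $\varphi_v(g_ie_v)\ne0$ by Lemma~\ref{key}. The operator (\ref{top}) is therefore not zero, and $g$ has degree exactly $m\ge1$ in $s_v$. \qed

\subsection{Proofs of the corollaries}

By Theorem~\ref{main}, the group $\rho(\Gamma)$ is presented on the generators $T_v$ by the relations $[T_v,T_w]=1$ for the pairs with $\omega_{vw}=0$. This proves part $(i)$ of Corollary~\ref{faith}.

Under the hypothesis of $(ii)$ we have $G_{\rm alg}=G_{\rm geo}$, by Lemma~\ref{odd}. Twists about disjoint arcs commute, so there are surjections
$$
A(G_{\rm geo})\longrightarrow\Gamma\longrightarrow\rho(\Gamma).
$$
Their composite is injective by Theorem~\ref{main}. Hence both are isomorphisms. \qed

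\medskip
For Corollary~\ref{univ} we use a theorem of Kim and Koberda [KK]. In our convention it states that for every finite graph $G$ there is a finite tree $G'$ such that $A(G)$ embeds in $A(G')$.

Every finite tree is the intersection graph of a set of chords of a circle with distinct endpoints. To attach a new leaf to a vertex, draw a very short chord that cuts off one endpoint of the chord of that vertex. Now apply Corollary~\ref{faith}$(ii)$ to the chords representing $G'$. \qed

\section{Coinciding weights}\label{equal}

The independence of the weights cannot be dropped, even for straight chords. Put twelve marked points on a circle and number them counterclockwise by the residues modulo $12$. For $v=0,\dots,5$, let $\gamma_v$ be the chord from the point $2v$ to the point $2v+3$. Put
$$
\beta=\bigl[\,(\tau_2\tau_1\tau_4\tau_5)\,\tau_0\,(\tau_2\tau_1\tau_4\tau_5)^{-1},\ \tau_3\,\bigr]\in P_{12}.
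$$

\begin{theorem}\label{hex}
For generic weights $\rho(\beta)\ne1$, and in particular $\beta\ne1$. If
\begin{equation}\label{rel}
s_1s_2=s_4s_5,\qquad \lambda_1\lambda_2=\lambda_4\lambda_5,
\end{equation}
then $\rho(\beta)=1$.
\end{theorem}

Conditions (\ref{rel}) hold whenever the four weights at the ends of $\gamma_4,\gamma_5$ are a permutation of the four weights at the ends of $\gamma_1,\gamma_2$. So $\beta$ lies in the kernel of the Burau representation, while the Gassner representation is faithful on the whole group generated by $\tau_0,\dots,\tau_5$.

\section{Proof of Theorem~\ref{hex}}\label{pfequal}

Read the indices modulo $6$. There are no marked points inside the circle. Hence $\omega_{v,v+1}=1$, $\omega_{v+1,v}=-1$, and the other intersection numbers vanish. The proof of Lemma~\ref{twist} shows that $e_v\ne0$ for all weights with positive real parts, so $f_v(e_w)=s_v\omega_{vw}$ for $w\ne v$.

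Let $g=T_2T_1T_4T_5$. Formula (\ref{pl}) gives
$$
ge_0=e_0-s_1e_1+s_1s_2e_2+s_5e_5+s_4s_5e_4 .
$$
For $w\ne v$ we have $T_v^{-1}e_w=e_w+s_v'\omega_{vw}e_v$, where $s_v'=-s_v/\lambda_v$. Thus
$$
g^{-1}e_3=e_3+s_2'e_2+s_1's_2'e_1-s_4'e_4+s_4's_5'e_5 .
$$
It follows that
$$
f_3(ge_0)=s_3(s_4s_5-s_1s_2),\qquad
f_0(g^{-1}e_3)=s_0\Bigl(\frac{s_1s_2}{\lambda_1\lambda_2}-\frac{s_4s_5}{\lambda_4\lambda_5}\Bigr).
$$

Put $S=gT_0g^{-1}$, so that $Sx=x+f_0(g^{-1}x)\,ge_0$. For every $x\in H$,
$$
(ST_3-T_3S)x=f_0(g^{-1}e_3)\,f_3(x)\,ge_0-f_3(ge_0)\,f_0(g^{-1}x)\,e_3 .
$$
Under (\ref{rel}) both terms vanish, and $\rho(\beta)=1$.

For generic weights take $x=e_3$. The coefficient of $e_0$ on the right is $(\lambda_3-1)f_0(g^{-1}e_3)$, which is not zero. Hence $\rho(\beta)\ne1$. \qed

\begin{thebibliography}{MTV}

\bibitem[BB]{BB} Band, G., Boyland, P.: The Burau estimate for the entropy of a braid, Algebr. Geom. Topol. {\bf 7}, 1345--1378 (2007).

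\bibitem[BBB]{BBB} Bharathram, V., Birman, J. S., Brendle, T. E.: The Burau representation of the braid group is faithful for $n=4$, arXiv:2607.05283 (2026).

\bibitem[B1]{B1} Bigelow, S.: The Burau representation is not faithful for $n=5$, Geom. Topol. {\bf 3}, 397--404 (1999).

\bibitem[B2]{B2} Bigelow, S.: Braid groups are linear, J. Amer. Math. Soc. {\bf 14}, 471--486 (2001).

\bibitem[Bir]{Bir} Birman, J. S.: Braids, links, and mapping class groups, Annals of Mathematics Studies {\bf 82}, Princeton University Press, 1974.

\bibitem[C]{C} Cosgrove, G. M.: The image of the Gassner representation of the pure braid subgroup has pairwise free generators, arXiv preprint (2022).

\bibitem[CP]{CP} Crisp, J., Paris, L.: The solution to a conjecture of Tits on the subgroup generated by the squares of the generators of an Artin group, Invent. Math. {\bf 145}, 19--36 (2001).

\bibitem[CW]{CW} Crisp, J., Wiest, B.: Quasi-isometrically embedded subgroups of braid and diffeomorphism groups, Trans. Amer. Math. Soc. {\bf 359}, 5485--5503 (2007).

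\bibitem[H]{H} Humphries, S. P.: On representations of Artin groups and the Tits conjecture, J. Algebra {\bf 169}, 847--862 (1994).

\bibitem[KK]{KK} Kim, S.-h., Koberda, T.: Anti-trees and right-angled Artin subgroups of braid groups, Geom. Topol. {\bf 19}, 3289--3306 (2015).

\bibitem[Ko]{Ko} Koberda, T.: Right-angled Artin groups and a generalized isomorphism problem for finitely generated subgroups of mapping class groups, Geom. Funct. Anal. {\bf 22}, 1541--1590 (2012).

\bibitem[Kr]{Kr} Krammer, D.: Braid groups are linear, Ann. of Math. {\bf 155}, 131--156 (2002).

\bibitem[LP]{LP} Long, D. D., Paton, M.: The Burau representation is not faithful for $n\ge6$, Topology {\bf 32}, 439--447 (1993).

\bibitem[MTV]{MTV} Markov, Y., Tarasov, V., Varchenko, A.: The determinant of a hypergeometric period matrix, arXiv preprint (September 1997).

\bibitem[M]{M} Moody, J.: The faithfulness question for the Burau representation, Proc. Amer. Math. Soc. {\bf 119}, 671--679 (1993).

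\end{thebibliography}
\end{document}
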